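# Counting distinguishable states along one orbit: a statistical distance for discrete maps in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the statistical distance of a chaotic interval map, and its relation with the wandering set, to any dimension $m$. Two states are unresolved after $T$ iterations if the orbit has not entered the ball having them as a diameter. We count the least number of unresolved steps joining two given states. Under polynomial mixing, a bound on short returns and a regularity condition on the invariant density $\rho$, this count divided by $T^{1/m}$ converges uniformly for almost every orbit. The limit is a universal constant times the distance with line element $\rho^{1/m}|dx|$, and it shrinks each wandering region to a point. The density may vanish, jump or be unbounded, and the exponent in the short-return bound is optimal. The method also extends the consistency of the sample Fermat distance from independent data to deterministic orbits. We apply the results to expanding and Anosov maps, products of logistic maps and maps with holes.

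## I. Introduction

A distance between the states of a physical system should reflect how well observations can tell them apart. Wootters [1] made this precise by counting the distinguishable states that fit between two given ones. For a discrete map the observations are the points of an orbit, whose statistics is described by the invariant density $\rho$.

For interval maps, Johal [2] proposed the distance $|\int_x^y\rho|$. Gomez, Portesi and Lamberti [3] made it a metric on equivalence classes and proved that an interval has length zero exactly when its points are wandering. Their construction relies on the order of the real line, and they left higher dimensions for future work. They also observed that their metric cannot separate an ergodic rotation from a mixing map with the same density.

In higher dimensions, the closest results concern independent samples. Alamgir and von Luxburg [4] showed that the rescaled number of edges of a shortest path in the $k$-nearest-neighbour graph tends to $\inf_\gamma\int_\gamma\rho^{1/m}$. They assume that $k$ grows faster than the logarithm of the sample size and that $\rho$ is Lipschitz and bounded below. For the power-weighted, or Fermat, distance, the Poisson theory of Howard and Newman [5] was extended to continuous positive densities in [6–8]. The recent developments [9,10] also assume independence. That assumption cannot simply be dropped: the analogous law for travelling salesman tours fails for some stationary ergodic sequences [11].

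Here we define a parameter-free count from one deterministic orbit and determine its limit. In dimension one the limit is Johal's distance. In higher dimensions it yields an extension of the theorem of [3], and the count can distinguish maps with the same density. We know of no earlier limit theorem for such shortest-path distances along a chaotic orbit.

Section II fixes the hypotheses. Section III constructs the metric, proves its convergence and characterizes the wandering set. Section IV treats examples, including one that shows the short-return exponent to be optimal. Section V gives conclusions and open questions.

## II. Preliminaries

Throughout, $C$ and $c$ are positive constants that may change from line to line.

### A. Discrete maps and wandering points

The phase space is the torus $\Gamma=\mathbb R^m/\mathbb Z^m$, $m\ge2$, with flat distance $|x-y|$. A map of a bounded subset of $\mathbb R^m$ is included by rescaling that subset into $\Gamma$ and sending all other points into it.

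Let $f:\Gamma\to\Gamma$ be measurable and preserve a probability measure $\mu=\rho\,dx$, with support $S$ and interior of the support $S^\circ$. We draw $x_0$ from $\mu$ and write
$$x_t=f^t(x_0),\qquad X_T=\{x_0,\dots,x_{T-1}\}.$$

As in [3], a point is *wandering* if it has a neighbourhood $U$ with $\mu(f^j(U)\cap U)=0$ for all large $j$ (outer measure, if necessary). The wandering set is
$$\mathcal W=\Gamma\setminus S. \tag{1}$$
Indeed, if $\mu(U)>0$, then $\mu(f^j(U)\cap U)\ge\mu(U\cap f^{-j}U)>0$ for infinitely many $j$, by Poincaré recurrence.

### B. Mixing and short returns

Let $\mathcal Q_k$ be the partition of $\Gamma$ into cubes of side $1/k$. We use two hypotheses, with exponents $a\ge0$, $b>0$ and $0<\delta\le1$ satisfying
$$b\,\delta>a+2m-1. \tag{2}$$

**(M)** For all $k,g\ge1$, all $Q\in\mathcal Q_k$, and every event $E$ determined by the cubes of $\mathcal Q_k$ that contain $x_g,x_{g+1},\dots$,
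$$|\mu(Q\cap E)-\mu(Q)\mu(E)|\le Ck^ag^{-b}.$$

**(R)** For all $j\ge1$, $r>0$ and every compact $K\subset S^\circ$,
$$\mu\{x:|f^jx-x|\le r\}\le Cr^{\delta},\qquad \mu\{x\in K:|f^jx-x|\le r\}\le C_K\,r^{m-1+\delta}.$$

By (M), $\mu$ is ergodic and $\mu(A)^2=\lim_j\mu(A\cap f^{-j}A)$ for every union $A$ of cubes of $\mathcal Q_k$. Together with (R), this gives
$$\mu(B(x,r))\le Cr^{\delta/2}. \tag{3}$$

### C. Regular densities

We call $\rho$ *regular* if $\Gamma=G\sqcup Z$, with $G$ open, and the following hold.

1. $Z$ is a finite union of points and of closures of connected open subsets of $\mathcal W$, and $\mu(Z)=0$.
2. On $G$, $\rho$ is locally bounded above and below by positive constants.
3. For every $\varepsilon>0$, each point of $G$ has a neighbourhood $U$ and a nonempty open cone $V$ such that $\rho(x')\le(1+\varepsilon)\rho(x)$ for almost all $x,x'\in U$ with $x'-x\in V$.

Condition 3 holds at points of continuity. It also holds at jumps across a $C^1$ hypersurface, with $V$ pointing to the side of lower density. It is akin to the transversality condition for discontinuous eikonal equations [12]. Nothing is required of the shape of the wandering regions, and $\rho$ may vanish or blow up at their boundaries.

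## III. Metrics based on a single orbit

### A. A counting metric for discrete maps

Let $X\subset\mathbb R^m$ be locally finite. A segment is a *step* if the open ball having it as a diameter contains no point of $X$. This is the emptiness condition of Gabriel graphs [13], but here the endpoints are arbitrary. A *chain* is a polygonal path made of steps, and
$$N_X(x,y)=\text{least number of steps in a chain from }x\text{ to }y .$$
This is a metric, and it increases with $X$. Every subsegment of a step is a step.

On $\Gamma$ we lift $X_T$ periodically and minimize over the lifts of $y$. The resulting metric is denoted $N_T$.

On an interval, $N_T(x,y)-1$ is the number of orbit points strictly between $x$ and $y$. By the ergodic theorem, $N_T(x,y)/T\to|\int_x^y\rho|$, which is the distance of [2,3].

For $m\ge2$ we define the candidate limit by a dual formula of the type used by Connes [14]:
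$$d(x,y)=\sup\{u(x)-u(y):\ u\in C^\infty(\Gamma),\ |\nabla u|^m\le\rho\ \text{a.e.}\}. \tag{4}$$
We call such functions $u$ *admissible*. For continuous positive $\rho$, $d$ is the Riemannian distance $\inf_\gamma\int_\gamma\rho^{1/m}$. In general it is a pseudometric. As in [3], we write $\overline x$ for the class of $x$ under the relation $d=0$, and $(\Gamma/\!\sim,\overline d)$ for the quotient metric space.

**Theorem III.1.** *There is a constant $\kappa\in(0,\infty)$, depending only on $m$, such that under (M), (R) and (2) the following hold for almost every $x_0$.*

*(a) For any density $\rho$, uniformly in $x,y$,*
$$\kappa\,d(x,y)-o(1)\le T^{-1/m}N_T(x,y)\le C|x-y|^{\delta/2m}+o(1).$$

*(b) If $\rho$ is regular, then*
$$\sup_{x,y\in\Gamma}\big|T^{-1/m}N_T(x,y)-\kappa\,d(x,y)\big|\to0 .$$

The orbit is far from an independent sample, since its points in a region determine its points in the image region. We therefore compare it with a Poisson process only in small windows, one at a time. The comparison fails in $o(T^{1/m})$ windows, too few to form either a shortcut or a barrier.

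We start with a deterministic bound.

**Lemma III.2.** *For $w>0$, the segment $[x,y]$ can be cut into at most $1+|x-y|/w+J$ steps. Here $J$ is the number of distinct orthogonal projections, on the line through $x$ and $y$, of the points of $X$ within distance $w$ of $[x,y]$.*

*Proof.* Cut the segment into $\lceil|x-y|/w\rceil$ equal pieces, and also at these projections. A point in the ball of a resulting piece lies within $w$ of the segment and projects to the interior of that piece. It therefore cannot belong to $X$. ∎

### B. The count for Poisson points

We use two local counts. Each minimizes the number of steps over chains contained in $\overline B(z,R)$:

- $N^R(z,z')$ uses chains from $z$ to $z'$;
- $H(z,r,R)$ uses chains from $\overline B(z,r)$ to $\partial B(z,R)$.

Both depend only on $X\cap B(z,2R)$.

Divide $\mathbb R^m$ into *cells* of side $1/q$, with $q$ an integer. For a local count $\Phi$, let $\underline\Phi$ and $\overline\Phi$ be its minimum and maximum over all configurations with the same number of points as $X$ in each cell. Both are increasing functions of these numbers.

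For a Poisson process $\Pi$, almost surely
$$\underline\Phi=\Phi=\overline\Phi\quad\text{for all large }q. \tag{5}$$
To see this, condition on the number $j$ of points in a cube $V\supset B(z,2R)$ with integer vertices. The sets $\{\Phi\le i\}\subset V^j$ are semialgebraic by the Tarski–Seidenberg theorem, so their boundaries are Lebesgue null [15]. Hence $\Phi$ is almost surely constant near $\Pi$.

**Lemma III.3.** *There is $\kappa=\kappa(m)\in(0,\infty)$ with the following property. Let $\Pi$ have intensity $\lambda$, put $\tau=\kappa\lambda^{1/m}$, and fix $\varepsilon>0$ and $v\in\mathbb Z^m\setminus\{0\}$. For some $q$ and all large $L$, there is an integer $h$ with $L/4\le h|v|\le L/2$ such that*
$$P\big(\underline H(0,\sqrt m,L)<(1-\varepsilon)\tau L\big)\le e^{-cL}, \tag{6}$$
$$P\big(\overline{N^L}(0,hv)>(1+\varepsilon)\tau h|v|\big)\le e^{-cL}. \tag{7}$$

*Proof.* We follow the classical scheme of first-passage percolation [16]. We may assume that $\varepsilon$ is small.

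*The constant.* Lemma III.2 with $w=1$ gives $EN_\Pi(0,z)\le C(|z|+1)$. By Kingman's subadditive ergodic theorem and isotropy, $N_\Pi(0,z)/|z|$ converges in $L^1$ to a constant $\tau$ along each ray. By scaling, $\tau=\kappa\lambda^{1/m}$.

Now apply Poisson tail bounds to the $O(\ell^{2m})$ tubes of radius $1+\sqrt m$ around segments with integer endpoints in $B(0,2\ell)$. With probability tending to one, Lemma III.2 gives $N_\Pi(z,z')\le C|z-z'|+\sqrt\ell$ for all $z,z'\in\overline B(0,\ell)$. Using a finite net, we obtain
$$\sup_{|z|\le\ell}\big|N_\Pi(0,z)-\tau|z|\big|=o(\ell)\quad\text{in probability}. \tag{8}$$

*A block estimate.* Take integers $A\ge2\sqrt m$, $s$ and $h_0$, and put $\ell=As$ and $\ell'=\ell+\sqrt m\,s$. Call a site $y\in s\mathbb Z^m$ *good* if $\underline H(y,\sqrt m\,s,\ell)\ge h_0$. We claim that there is $\beta=\beta(A,\varepsilon)>0$ such that, if each site is good with probability at least $1-\beta$, then
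$$P\big(\underline H(0,\sqrt m,L)<(1-\varepsilon)(h_0-1)k\big)\le e^{-k},\qquad k=\lceil(L-\ell)/\ell'\rceil. \tag{9}$$

Take any configuration with the given cell counts, and a chain from $\overline B(0,\sqrt m)$ to $\partial B(0,L)$. Put $y_0=0$. Follow the chain until it first meets $\partial B(y_i,\ell)$, choose a site $y_{i+1}$ within $\sqrt m\,s$ of that point, and repeat until the chain ends.

Erasing loops from $(y_i)$ leaves a sequence of distinct sites, starting at $0$, with consecutive distances at most $\ell'$. Each of its first $k$ sites has its own crossing piece of the chain. The piece of a good site contains at least $h_0-1$ vertices of the chain in its interior.

For some $C_1=C_1(A,m)$, there are at most $C_1^k$ such sequences of length $k$, and any $j$ sites contain $j/C_1$ sites with independent statuses. The probability that some sequence has $\varepsilon k$ bad sites is thus at most $(2C_1)^k\beta^{\varepsilon k/C_1}$. For small $\beta$ this proves (9).

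*Positivity.* Take $h_0=2$. The probability that $B(0,2\ell)$ contains an empty ball of radius $\ell/4$ tends to zero. By (5), the claim therefore applies when first $s$ and then $q$ are large. It follows that $\kappa>0$.

*Proof of (6).* Take $A\ge\sqrt m/\varepsilon$ and $h_0=\lfloor(1-2\varepsilon)\tau\ell\rfloor$. By (8) and (5), the claim again applies for large $s$ and $q$. For large $L$, the threshold in (9) is at least $(1-6\varepsilon)\tau L$. Renaming $\varepsilon$ gives (6).

*Proof of (7).* Choose an integer $\ell$ with $EN_\Pi(0,\ell v)<(1+\varepsilon)\tau\ell|v|$. The same inequality holds for $\overline{N^R}(0,\ell v)$ when first $R$ and then $q$ are large. This follows from (5) and dominated convergence, since Lemma III.2 bounds all these variables by a constant plus the number of points in a fixed cube.

Put $j=\lfloor L/(2\ell|v|)\rfloor$ and $h=j\ell$. For $L\ge2R$,
$$\overline{N^L}(0,hv)\le\sum_{i<j}\overline{N^R}\big(i\ell v,(i+1)\ell v\big).$$
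The summands are identically distributed, have exponential moments and have a finite range of dependence. Split them into finitely many independent families and apply Cramér's bound. Finally, take a common multiple of the values of $q$ used for (6) and (7). ∎

### C. From Poisson points to the orbit

**Lemma III.4.** *Let $p\ge2$ be an integer. Almost surely, along $T=i^{pm}$ and uniformly in $x,y$,*
$$T^{-1/m}N_T(x,y)\le C|x-y|^{\delta/2m}+o(1).$$

*Proof.* Let $\nu(r)$ be the largest number of lifted orbit points in a ball of radius $r$. By (R), $\nu(T^{-3/\delta})\le1$ outside an event of probability $C/T$.

Take $k=\lceil T^{1/(8(a+m))}\rceil$. Since $b>1$, (M) bounds the variance of the number of visits to $Q\in\mathcal Q_k$ by $CTk^a$. By Chebyshev's inequality, every $Q$ receives at most $T\mu(Q)+T^{3/4}$ visits, outside an event of probability $CT^{-3/8}$. By (3) and Borel–Cantelli, eventually
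$$\nu(r)\le CTr^{\delta/2}+CT^{1-c}\qquad(r\le3\sqrt m). \tag{10}$$

Now fix the orbit. Let $\zeta,\zeta'$ be independent uniform points in two balls with radii in $[r/2,r]$, both contained in a ball of radius $2r$. Each point $(1-t)\zeta+t\zeta'$ has density at most $Cr^{-m}$. Using $Cr/w$ values of $t$, we see that a given point lies within $w\le r$ of $[\zeta,\zeta']$ with probability at most $C(w/r)^{m-1}$. Lemma III.2 with $w=r(1+\nu(3r))^{-1/m}$ yields
$$EN_T(\zeta,\zeta')\le C(1+\nu(3r))^{1/m}.$$

Put $r_j=2^{-j}|x-y|$, stopping at the first $J$ with $2r_J\le T^{-3/\delta}$. Join $x$ to $y$ through independent uniform points of
$$B(x,r_J),\dots,B(x,r_0),\ B(y,r_0),\dots,B(y,r_J).$$
The two end segments need at most three steps each. Therefore
$$N_T(x,y)\le C\sum_{j\le J}(1+\nu(3r_j))^{1/m}.$$
Now use (10) and $J\le C\log T$. ∎

Take $T=n^m$ and dilate the torus by $n$. Put $L=\lfloor n^\theta\rfloor$. Each *site* $z\in\mathbb Z^m/n\mathbb Z^m$ has the *window* $z+[-3L,3L)^m$, which corresponds to a set $W_z\subset\Gamma$.

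Let $\xi_z$ be the vector of the numbers of visits of the dilated orbit to the cells of this window. Let $\tilde\xi_z$ have independent Poisson coordinates with the same means.

**Lemma III.5.** *There is $\sigma\in(0,1)$ such that the following holds for all small $\theta\in(0,\sigma/2)$, with $p=\lceil2/\sigma\rceil$. Fix $q$ and a compact $K\subset S^\circ$. For each site with $W_z\subset K$, let $E_z$ satisfy $P(\tilde\xi_z\in E_z)\le e^{-L^c}$. Then almost surely, for all large $n=i^p$, at most $n^{1-\sigma}$ of these sites have $\xi_z\in E_z$.*

*The same holds if $q$ is a fixed power of $L$, with $\theta$ depending on that power.*

*Proof.* We use a vector version of the replacement argument of Chazottes and Collet [17]; see also [18]. Write $W=W_z$. It is a union of $J=(6Lq)^m$ cubes $Q\in\mathcal Q_{qn}$.

Let $\eta_t$ be the basis vector $e_Q$ if $x_t\in Q\subset W$, and zero if $x_t\notin W$. Let $\tilde\eta_t$ be independent copies of $\eta_0$, also independent of the orbit. For $F:\mathbb N^J\to[0,1]$, put
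$$\Delta_QF(s)=F(s+e_Q)-F(s),\qquad \Sigma_t=\sum_{i<t}\tilde\eta_i+\sum_{t<i<T}\eta_i .$$
Replacing one term at a time gives
$$EF\Big(\sum_t\eta_t\Big)-EF\Big(\sum_t\tilde\eta_t\Big)=\sum_{t<T}\sum_{Q\subset W}E\big[(1_Q(x_t)-\mu(Q))\,\Delta_QF(\Sigma_t)\big].$$

Delete $\eta_{t+1},\dots,\eta_{t+g}$ from $\Sigma_t$. This changes the inner sum by at most
$$2\sum_{j=1}^g\mu(W\cap f^{-j}W)+2g\mu(W)^2.$$
After the deletion, condition on the $\tilde\eta_i$. Then (M) bounds each expectation by $C(qn)^ag^{-b}$. Also, each $\tilde\eta_t$ is within $\mu(W)^2$, in total variation, of the Poisson vector with the same mean. Thus
$$d_{TV}(\xi_z,\tilde\xi_z)\le CT\Big(\sum_{j=1}^g\mu(W\cap f^{-j}W)+g\mu(W)^2+J(qn)^ag^{-b}\Big).$$

Each point lies in $(6L)^m$ windows, and $W_z$ has diameter at most $CL/n$. By (R),
$$\sum_{W_z\subset K}\mu(W_z\cap f^{-j}W_z)\le CL^{2m}n^{1-m-\delta}.$$
Letting $j\to\infty$ gives the same bound for $\sum\mu(W_z)^2$. Consequently
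$$\sum_{W_z\subset K}d_{TV}(\xi_z,\tilde\xi_z)\le C\big(gL^{2m}n^{1-\delta}+q^{m+a}L^mn^{2m+a}g^{-b}\big).$$

By (2), we can take $g=\lceil n^\gamma\rceil$ with $\gamma<\delta$ and $b\gamma>a+2m-1$. For some $\sigma$ and all small $\theta$, the right side is then at most $Cn^{1-2\sigma}$. The expected number of sites with $\xi_z\in E_z$ has the same bound. Markov's inequality and Borel–Cantelli finish the proof. ∎

Fix $K,\lambda,\varepsilon,v$, and take $\tau,q,h$ from Lemma III.3. Call a site with $W_z\subset K$ *exceptional* if the dilated orbit satisfies either of the following:

- $\rho\ge\lambda$ a.e. on $W_z$, and $H(z,\sqrt m,L)<(1-\varepsilon)\tau L$;
- $\rho\le\lambda$ a.e. on $W_z$, and $N^L(z,z+hv)>(1+\varepsilon)\tau h|v|$.

These events imply the corresponding events for $\underline H$ and $\overline{N^L}$, which are monotone in $\xi_z$. In the first case $\tilde\xi_z$ stochastically dominates the cell counts of a Poisson process of intensity $\lambda$. In the second it is dominated by them. Lemmas III.3 and III.5 therefore give, almost surely for large $n=i^p$,
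$$\#\{\text{exceptional sites}\}\le n^{1-\sigma}. \tag{11}$$
This holds simultaneously for all rational $\lambda,\varepsilon$, all $v$, and all $K$ in a compact exhaustion of $S^\circ$.

### D. The metric space of the limit

*Proof of Theorem III.1.* Since $N_T$ increases with $T$ and $(i+1)^p/i^p\to1$, it suffices to consider $T=n^m$ with $n=i^p$. Fix an orbit contained in $S$ that satisfies Lemma III.4 and (11).

By the Arzelà–Ascoli argument, every subsequence of $N_T/(\kappa n)$ has a further subsequence converging uniformly to a continuous pseudometric $D$. We must show that $D\ge d$, and that $D\le d$ when $\rho$ is regular.

*Lower bound.* Let $u$ be admissible and let $\varepsilon>0$ be rational. By Sard's theorem, the critical values of $u$ lie in an open set $O\subset\mathbb R$ of measure less than $\varepsilon$. The compact set $K_0=u^{-1}(\mathbb R\setminus O)$ has a compact neighbourhood $K\subset\{\nabla u\ne0\}\subset S^\circ$.

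By compactness, there are $r_0>0$ and a finite set $\Lambda$ of positive rationals such that each $x'\in K_0$ has some $\lambda\in\Lambda$ with
$$\lambda^{1/m}\le|\nabla u|\le(1+\varepsilon)\lambda^{1/m}\quad\text{on }B(x',r_0)\subset K. \tag{12}$$
In particular, $\rho\ge\lambda$ a.e. on that ball.

Dilate an optimal chain from $x$ to $y$ and cut it as follows. Start at $p_0=nx$. Choose a site $z_j$ within $\sqrt m$ of $p_j$, and let $p_{j+1}$ be the next point of the chain on $\partial B(z_j,L)$. The final piece ends where the chain does.

Let $I_j$ be the interval with endpoints $u(p_j/n)$ and $u(p_{j+1}/n)$. These intervals cover the interval between $u(x)$ and $u(y)$. We discard three kinds of pieces.

- Pieces that miss $nK_0$. Their intervals lie in $O$.
- Pieces whose site is exceptional for some $\lambda\in\Lambda$. Their intervals lie within $CL/n$ of $u(z_j/n)$. By (11), the union has measure $O(Ln^{-\sigma})=o(1)$, however often the chain revisits these sites.
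- The final piece. Its interval has length $O(L/n)$.

For each remaining piece and large $n$, (12) holds on the whole window for some $\lambda$. The piece then contains at least $(1-\varepsilon)\kappa\lambda^{1/m}L-1$ vertices of the chain in its interior, while
$$|I_j|\le(1+\varepsilon)\lambda^{1/m}(L+\sqrt m)/n.$$
Summing over these pieces gives
$$|u(x)-u(y)|\le\varepsilon+o(1)+(1+o(1))\,\frac{1+\varepsilon}{1-\varepsilon}\,\frac{N_T(x,y)}{\kappa n}.$$
Hence $D\ge d$. With Lemma III.4, this proves (a).

*Local upper bound.* Suppose that $\rho\le\lambda$ a.e. on a small ball $B\subset S^\circ$. We claim that
$$D(x,y)\le\lambda^{1/m}|x-y|\qquad(x,y\in B). \tag{13}$$
By continuity, we may take $\lambda$ rational and $y-x$ a positive multiple of an integer vector $v$. Let $K\subset B$ be a compact neighbourhood of $[x,y]$.

For small $r>0$, each site $z\in B(nx,rn)$ starts a sequence
$$z+jhv,\qquad 0\le j\le J=\lfloor n|x-y|/(h|v|)\rfloor .$$
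By (11), at most $Cn^{2-\sigma}$ of these sequences contain an exceptional site. There are at least $cn^m\ge cn^2$ sequences, so one of them contains none.

That sequence gives a chain of at most $(1+\varepsilon)\kappa\lambda^{1/m}n|x-y|$ steps. In $\Gamma$, its endpoints are within $r+o(1)$ of $x$ and $y$. Letting $n\to\infty$ and then $r,\varepsilon\to0$ proves (13).

*Global upper bound.* Let $\rho$ be regular and put $u=D(\cdot,y)$. Two points of a connected open subset of $\mathcal W$ are joined by a fixed chain, valid for all $T$. So $u$ is constant on the closure of such a set, and $u(Z)$ is finite.

Choose a 1-Lipschitz function $\phi$ that is constant near each value in $u(Z)$ and satisfies $|\phi(s)-s|\le\varepsilon$. Then $\tilde u=\phi\circ u$ is locally constant on an open neighbourhood $U_0$ of $Z$. By (13), it is locally Lipschitz on $G$.

Cover $\Gamma\setminus U_0$ by finitely many sets $U_j\Subset G$, with cones $V_j$ as in condition 3. Let $(\psi_j)_{j\ge0}$ be a smooth partition of unity subordinate to $(U_j)_{j\ge0}$. Let $\chi_j$ be a smooth probability density with compact support in $V_j$. For small $t>0$, define
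$$u_0=\tilde u,\qquad u_j(x)=\int\tilde u(x+t\zeta)\chi_j(\zeta)\,d\zeta\quad(j\ge1),\qquad w=\sum_j\psi_ju_j .$$
The function $w$ is smooth. For a.e. $x\in U_j$, condition 3 gives $\rho\le(1+\varepsilon)\rho(x)$ a.e. on the open set $U_j\cap(x+V_j)$. So (13) gives $|\nabla u_j|^m\le(1+\varepsilon)\rho$ a.e. on the support of $\psi_j$. Moreover,
$$\nabla w=\sum_j\psi_j\nabla u_j+\sum_{j\ge1}(u_j-\tilde u)\nabla\psi_j .$$
The last sum tends to zero uniformly as $t\to0$. It is supported in a fixed compact subset of $G$, where $\rho$ is bounded below. Hence $w/(1+\varepsilon)$ is admissible for small $t$, and $w\to\tilde u$. We conclude that
$$D(x,y)=u(x)-u(y)\le(1+\varepsilon)d(x,y)+2\varepsilon .$$
Letting $\varepsilon\to0$ proves (b). ∎

### E. The wandering set in terms of the counting metric

**Theorem III.6.** *Let $\mu=\rho\,dx$ be ergodic. For almost every $x_0$ and every connected open set $U\subset\Gamma$, the following are equivalent:*

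*(a) $\rho=0$ a.e. in $U$.*

*(b) Every point of $U$ is wandering.*

*(c) $\sup_TN_T(x,y)<\infty$ for all $x,y\in U$.*

*Suppose also that (M), (R) and (2) hold, and that $\rho$ is regular or continuous a.e. Then these conditions are also equivalent to each of:*

*(d) $N_T(x,y)=o(T^{1/m})$ for all $x,y\in U$.*

*(e) $\overline x=\overline y$ for all $x,y\in U$.*

*For regular $\rho$, the points of $\Gamma/\!\sim$ are exactly the connected components of $Z$ and the single points of $G$.*

*Proof.* Almost every orbit is contained and dense in $S$. Fix such an orbit.

$(a)\Leftrightarrow(b)$: This is (1).

$(a)\Rightarrow(c)$: Cut a polygonal path in $U$ into segments whose balls lie in $U$. It is a chain for every $T$.

$(c)\Rightarrow(a)$: Suppose that $\mu(U)>0$. Choose a Lebesgue density point $x\in U$ of $S$, and $y\ne x$ in $U$. The lifted optimal chains have boundedly many steps, each of bounded length, so their vertices converge along a subsequence. The first nondegenerate side of the limit starts at $x$. Its open ball misses the whole orbit, and hence misses $S$. This is impossible at a density point.

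$(c)\Rightarrow(d)$: This is immediate.

$(d)\Rightarrow(e)$: Apply Theorem III.1(a).

$(e)\Rightarrow(a)$: If $\mu(U)>0$, either assumption on $\rho$ provides a ball in $U$ on which $\rho\ge c$. A small bump function in that ball is admissible and separates two points of $U$.

Finally, let $\rho$ be regular. Every admissible function is constant on each component of $Z$. Conversely, any two distinct sets among these components and the points of $G$ are separated by a smooth function that is locally constant near $Z$. A small multiple of that function is admissible. ∎

### F. The Fermat distance of an orbit

Lemma III.5 does not depend on the quantity being minimized. For $\alpha>1$ and $x,y\in X_T$, let $F_T(x,y)$ be the minimum of $\sum_j|p_{j+1}-p_j|^\alpha$ over sequences in $X_T$ from $x$ to $y$. Put
$$d_\alpha(x,y)=\inf_\gamma\int_\gamma\rho^{(1-\alpha)/m}.$$

We use the following result of Howard and Newman [5], in the form given in [7, Prop. 3.1 of the arXiv version]. There is $\kappa_\alpha=\kappa_\alpha(m)\in(0,\infty)$ with this property. Take a Poisson process of intensity $t$ in an open convex set, and points $x,y$ of that set with $|x-y|>r$. Let $F$ be the minimal cost between the particles nearest to $x$ and $y$. Then
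$$\big|t^{(\alpha-1)/m}F-\kappa_\alpha|x-y|\big|\le Ct^{-1/3m}$$
outside an event of probability $Ce^{-c_rt^c}$.

**Theorem III.7.** *Let $\rho$ be continuous and positive. Assume (R), and assume (M) for a fixed $a$ and every $b$. Then almost surely*
$$\max_{x,y\in X_T}\big|T^{(\alpha-1)/m}F_T(x,y)-\kappa_\alpha d_\alpha(x,y)\big|\to0 .$$

*Proof.* We work on the dilated torus, where the cost is $n^\alpha F_T$, with $n=i^p$.

*Empty balls are small.* Fix $\eta>0$. Let $Q$ be a grid cube of dilated side comparable to $n^\eta$, and observe the orbit every $g=\lceil n^\eta\rceil$ steps. Iterating (M), the probability that $Q$ is never visited is at most
$$(1-\mu(Q))^{\lfloor T/g\rfloor}+CTn^ag^{-b}.$$
Here $\mu(Q)T/g\ge cn^{(m-1)\eta}$ and $b$ is arbitrary. By a union bound and Borel–Cantelli, eventually every ball of radius $n^\eta$ contains an orbit point.

Two consequences follow. First, orbit points at distance $r$ can be joined at cost at most $Cn^{\eta(\alpha-1)}(r+n^\eta)$. Second, optimal paths have edges of length at most $Cn^\eta$, since a longer edge is improved by inserting a point near its midpoint. We choose $\eta$ small in terms of $\theta,\sigma,\alpha$.

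*Windows.* Let $\Pi$ have intensity $\lambda$ in $(-3L,3L)^m$, and put $\tau=\kappa_\alpha\lambda^{(1-\alpha)/m}$. Outside an event of probability $e^{-L^c}$:

- $\Pi$ has at most $CL^m$ points;
- every point of the cube is within $L^{1/2\alpha}$ of $\Pi$;
- any particles $x,y\in B(0,2L)$ with $|x-y|\ge L/4$ have minimal cost within $\varepsilon L$ of $\tau|x-y|$.

The last statement follows by applying the quoted result to all pairs of integer points at distance at least $L/5$. Take $q=L^{\lceil m+\alpha\rceil}$. Moving the particles within their cells then changes the cost of any simple path by $O(1)$.

Now call a site $z$ exceptional if, for some orbit points $x,y\in\overline B(z,L)$ with $|x-y|\ge L/2$, the minimal cost within the window is

- greater than $\tau|x-y|+2\varepsilon L$, while $\rho\ge\lambda$ on $W_z$; or
- less than $\tau|x-y|-2\varepsilon L$, while $\rho\le\lambda$ on $W_z$.

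Couple $\tilde\xi_z$ monotonically with the cell counts of $\Pi$. In the first case, every configuration with counts $\tilde\xi_z$ contains a displaced copy of $\Pi$, which $x$ and $y$ reach at cost $O(\sqrt L)$. In the second case, every such configuration is a displaced subset of $\Pi$. So, outside an event of probability $e^{-L^c}$, no configuration with these counts is exceptional. Lemma III.5 again gives (11).

Finitely many values of $\lambda$ suffice to bound $\rho$ from above and from below, within a factor $1+\varepsilon$, on every window.

*Lower bound.* Put $u=d_\alpha(x,\cdot)$. Cut an optimal path at vertices $p_j$, where $p_{j+1}$ is the first vertex after $p_j$ at distance at least $L/2$ from it. Each piece lies in $\overline B(z_j,L)$, with $z_j$ a site nearest to $p_j$. A complete piece with a non-exceptional site costs at least
$$(1-C\varepsilon)\,\kappa_\alpha n\,|u(p_{j+1}/n)-u(p_j/n)|.$$
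As in Sec. III D, the other pieces cover a set of values of $u$ of measure $o(1)$. The total cost is therefore at least $(1-C\varepsilon)\kappa_\alpha n\,d_\alpha(x,y)-o(n)$.

*Upper bound.* On a dilated $d_\alpha$-geodesic from $x$ to $y$, mark successive points at distance $2L/3$ and round them to sites. There are at most $Cn$ marks. Translate them all by one integer vector of norm at most $n^{1-\sigma/4}$. There are at least $cn^{2-\sigma/2}$ such vectors, and only $Cn^{2-\sigma}$ of them put a mark on an exceptional site. Choose a vector that does not.

Joining orbit points near the translated marks costs at most $(1+C\varepsilon)\kappa_\alpha n\,d_\alpha(x,y)+o(n)$. Connecting the two ends costs $O(n^{\eta(\alpha-1)+1-\sigma/4})=o(n)$.

Both bounds are uniform in $x,y$. For intermediate $T$, adding points can only decrease $F_T$, and each new point is joined to an old one at dilated cost $n^{\alpha\eta}=o(n)$. This gives convergence along all $T$. ∎

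## IV. Models and results

### A. Expanding and Anosov maps

Let $f$ be a $C^2$ expanding map of $\Gamma$, or a $C^2$ Anosov diffeomorphism preserving a smooth positive density. Then $\rho$ is continuous and positive. We use the standard theory of Markov partitions and Gibbs measures [19].

The symbolic coding is exponentially mixing, uniformly over past and future events. The symbols with index within $i$ of $t$ determine $x_t$ up to $Ce^{-ci}$. They therefore determine its cube in $\mathcal Q_k$ except with probability $Cke^{-ci}$. Use $i=\lfloor\max(t,g)/3\rfloor$ for $t=0$ and for $t\ge g$. The two groups of symbols are separated by a gap of at least $g/3$, so (M) holds with the bound $Cke^{-cg}$.

If $|f^jx-x|\le r$ with $r$ small, the closing lemma gives a point $y=f^jy$ whose orbit stays within $Cr$ of that of $x$ up to time $j$. Let $J_j(y)$ be the unstable Jacobian of $f^j$ at $y$. By bounded distortion, and local product structure in the Anosov case, the set of such $x$ has measure at most $Cr^m/J_j(y)$. The Gibbs property gives $\sum_{y=f^jy}1/J_j(y)\le C$. Hence (R) holds with $\delta=1$.

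Theorems III.1, III.6 and III.7 apply to all these maps.

### B. Products of logistic maps

Let $f$ act by $x\mapsto4x(1-x)$ on each coordinate of $[0,1]^m$, placed inside a larger torus. The density $\prod_i(\pi\sqrt{x_i(1-x_i)})^{-1}$ is unbounded but regular, with $G$ the open cube.

The conjugacy with the product of tent maps sends cubes to boxes. A box differs from a union of dyadic cubes of rank $g$ by a set of measure $C2^{-g}$, and these dyadic cubes are independent of the orbit from time $g$ on. This gives (M).

For one coordinate, write $x=\sin^2\varphi$ with $\varphi$ uniform. Then
$$f^jx-x=\sin((2^j+1)\varphi)\,\sin((2^j-1)\varphi).$$
This has modulus at most $r$ with probability at most $C\sqrt r$. On a compact subset of $(0,1)$ we have $|\sin2\varphi|\ge c$, so one factor is bounded below and the probability is at most $Cr$. Independence of the coordinates gives (R) with $\delta=1$.

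In the limit, the boundary and the wandering exterior form a single point. Thus $\Gamma/\!\sim$ is homeomorphic to the sphere $S^m$.

### C. Maps with prescribed holes

Let $S$ be any union of $J\ge2$ cubes of a grid. Divide each cube into $J^m$ equal subcubes. Map these by homotheties onto the original cubes, $J^{m-1}$ of them onto each, and send $\Gamma\setminus S$ into $S$. The uniform density on $S$ is invariant and regular.

Cylinders of rank $g-1$ have diameter $O(J^{-g})$ and are independent of the orbit from time $g$ on. This gives (M). On each of the $J^{1+mj}$ cylinders of rank $j$, the map $f^j-\mathrm{id}$ is a homothety of ratio $J^j-1$. This gives (R) with $\delta=1$.

The limit is $S$ with each component of the closure of its complement shrunk to a point.

### D. A circle of fixed points

The next example shows that the exponent $m-1+\delta$ in (R) cannot be lowered to $m-1$, even under exponential mixing.

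**Proposition IV.1.** *For each $m\ge2$ there is a piecewise affine map with $\rho\equiv1$ that satisfies (M) for every $b$ and*
$$\mu\{|f^jx-x|\le r\}\le Cr^{m-1}\qquad(j\ge1),$$
*but for which the lower bound in Theorem III.1 fails with positive probability.*

*Proof.* Fix $s\in(1/2,1)$. Let $F$ map each of $[-\frac12,-\frac s2)$, $[-\frac s2,\frac s2)$ and $[\frac s2,\frac12)$ affinely and increasingly onto $[-\frac12,\frac12)$. On points $(u,v)\in[0,1)\times[-\frac12,\frac12)^{m-1}$, let $f$ apply $F$ to each $v_i$. It leaves $u$ unchanged if all $v_i$ are in the middle interval, and doubles $u$ modulo one otherwise.

All branches are affine and onto, so $\rho\equiv1$ and cylinders of rank $g$ are independent of the orbit from time $g$ on. Outside a set of measure $Ce^{-cg}$, these cylinders have diameter at most $Ce^{-cg}$. This gives (M).

On a branch interval $I$ of $F^j$, the function $F^j-\mathrm{id}$ has slope at least $(1-s)/|I|$. So $|F^jv_i-v_i|\le r$ has probability at most $Cr$, and the bound $Cr^{m-1}$ follows.

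Take $x=(0,0)$, $y=(\frac14,0)$ and $w=(T(1-s))^{-1/m}$. For large $T$, consecutive visits to the tube $\{\max_i|v_i|<w\}$ have the same $u$, and hence the same projection on the line $v=0$. The number of runs of visits is at most one plus the number of exits. The expected number of exits is $T(2w)^{m-1}(1-s^{m-1})$. Lemma III.2 gives
$$EN_T(x,y)\le2+C\,(T(1-s))^{1/m},$$
with $C$ independent of $s$. For $s$ close to one, Fatou's lemma yields
$$E\liminf_T T^{-1/m}N_T(x,y)<\kappa/4=\kappa\,d(x,y).\qquad∎$$

### E. Translations of the torus

A hyperbolic toral automorphism and an ergodic translation both have $\rho\equiv1$. No metric built from $\rho$ alone can distinguish them. For the automorphism, $T^{-1/m}N_T(x,y)\to\kappa|x-y|$ by Sec. IV A.

**Proposition IV.2.** *Let $f(x)=x+\omega$ with $\liminf_{q\to\infty} q^{1/m}|q\omega|=0$, where $|\cdot|$ is the distance to $\mathbb Z^m$. (By Khintchine's theorem this holds for almost every $\omega$.) For any $x,y$, almost surely $\liminf_T T^{-1/m}N_T(x,y)=0$.*

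*Proof.* Given an integer $J$, choose a large $q$ with $|q\omega|\le J^{-2}w$, where $w=q^{-1/m}$. Put $T=Jq$ and $w'=w/J$. Each point of $X_T$ is within $w'$ of a point of $X_q$. Cut $[x,y]$ in three ways:

1. into pieces of length at most $w$;
2. at distance $w'$ on both sides of the projection of each point of $X_q$ within $2w$ of the segment;
3. at the projection of each point of $X_T$ within $2w'$ of the segment.

Suppose that the ball of a piece contains an orbit point. By 1 and 2, the piece has length at most $2w'$. The point is then within $w'$ of the segment, contradicting 3. So all pieces are steps.

Since each $x_t$ is uniformly distributed,
$$EN_T(x,y)\le C\big(w^{-1}+qw^{m-1}+Jq\,w'^{\,m-1}\big)\le Cq^{1/m}=CJ^{-1/m}T^{1/m}.$$
Let $J\to\infty$ and apply Fatou's lemma. ∎

Table I summarizes the examples.

| Map | Wandering set | Behaviour of $T^{-1/m}N_T$ |
|---|---|---|
| Expanding, or conservative Anosov | Empty | Tends to $\kappa\inf_\gamma\int_\gamma\rho^{1/m}$ |
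| Product of logistic maps | Exterior of the cube | Tends to $\kappa d$; the quotient is a sphere |
| Map with holes | The holes | Tends to $\kappa d$; the holes become points |
| Circle of fixed points | Empty | Shortcut along the circle |
| Typical translation | Empty | Lower limit zero |

*Table I. The wandering set and the counting metric for the models of Sec. IV.*

## V. Conclusions

The count $N_T$ defines a statistical distance in every dimension, using only the points of one orbit. Under the stated hypotheses we have shown the following.

- The rescaled count converges to $\kappa d$, and the map enters the limit only through its invariant density.
- The count is bounded on a connected open set exactly when that set is wandering. Otherwise it grows at the full rate $T^{1/m}$ for some pair of its points.
- Exponential mixing alone does not imply this limit, and the short-return exponent is optimal.
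- The count distinguishes typical ergodic translations from hyperbolic maps with the same density.
- For continuous positive densities, the sample Fermat distance of an orbit has the same limit as that of an independent sample.

Several questions remain open. We have not computed $\kappa$ or a rate of convergence, and we do not claim that the mixing condition (2) is optimal. For densities that are not regular we have only the bounds of Theorem III.1(a). Singular invariant measures, such as those of dissipative strange attractors, are outside the present results.
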